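\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{hypothesis}[subsection]{Hypothesis}
\newtheorem*{notation*}{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tV}{\widetilde{V}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}

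\begin{document}

\title{Maeda's conjecture for four punctured lines over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontsevich observed numerically that the rank two local systems with unipotent monodromy on a four punctured line over a finite field tend to form a single Galois orbit once their Atkin--Lehner signs are fixed. This is a function field analogue of Maeda's conjecture. We give a criterion, in terms of the number of points on a Legendre elliptic curve and on its twist, for such a set of local systems to be a single orbit with full symmetric Galois group. Using the Riemann hypothesis for Dedekind zeta functions, a proof of which has recently appeared, we show that the criterion is met over $\F_p$ for almost all primes $p\equiv 7 \bmod 24$. For almost all $p\equiv 19\bmod 24$ we obtain a line whose $p$ local systems form at most five Galois orbits. The proofs combine the congruence modulo $4$ between the Markoff and Cayley cubics with a reciprocity law for trace fields.
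\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ be a curve over a finite field, and $V$ an irreducible $\ell$-adic local system of rank two on $X$ with cyclotomic determinant. By work of Drinfeld, the traces of Frobenius on $V$ generate a number field, the \emph{trace field} of $V$, and applying an element of $\Gal(\overline{\Q}/\Q)$ to these traces produces another local system. Maeda's conjecture on modular forms suggests that the resulting Galois orbits should usually be as large as local invariants permit.

The basic test case is the curve
\[
X_t=\PP^1-\{0,1,t,\infty\}
\]
over $\F_p$, with $p$ odd. Let $\LL_t$ be the set of such local systems on $X_t$ with non-trivial unipotent monodromy at the four punctures, normalized as in Definition~\ref{defn:L}. It has $p$ elements. The Atkin--Lehner signs $\eps$ divide it into four Galois stable subsets $\LL_t^{\eps}$, which we call the \emph{Atkin--Lehner classes}; we write $\eps=1$ when all the signs are $+1$. Kontsevich \cite[\S 0.1]{kontsevich} found by computation that each class is typically a single Galois orbit. Lam \cite{lam} related this to Maeda's conjecture, and asked how trace fields are distributed as the curve and the finite field vary. The results of \cite{lam,lambounded} are finiteness statements for trace fields of bounded degree, in a fixed characteristic. Our first result gives the full conclusion of Maeda's conjecture for Atkin--Lehner classes of unbounded size.

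\begin{thm}\label{thm:main}
For every prime $p\equiv 7\bmod 12$ outside a set of primes of density zero, there exists $t\in\F_p-\{0,1\}$ with the following properties. Put $n=(p+1)/4$.
\begin{enumerate}
\item If $p\equiv 7\bmod 24$, then one of the classes $\LL_t^{\eps}$ is a single Galois orbit of size $n$, and $\Gal(\overline{\Q}/\Q)$ acts on it through the full symmetric group $S_n$.
\item If $p\equiv 19\bmod 24$, then each of the three classes with $\eps\neq1$ is a single Galois orbit of size $n$, with Galois group $A_n$ or $S_n$. The whole of $\LL_t$ consists of four or five orbits.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:erh}
Theorem~\ref{thm:main} uses the Riemann hypothesis for the Dedekind zeta functions of the fields $\Q(\mu_\ell,2^{1/\ell})$. It enters only through Hooley's work on primitive roots (Theorem~\ref{thm:hooley}). The Riemann hypothesis for all Dedekind zeta functions is the main theorem of the recent preprint \cite{erh}, which we use as a black box. A reader who prefers not to rely on it should regard Theorem~\ref{thm:main} and Proposition~\ref{prop:primes} as conditional. Our other results do not depend on it.
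\end{rmk}

We deduce Theorem~\ref{thm:main} from an explicit criterion. Let $E/\F_p$ be the Legendre curve $y^2=z(z-1)(z-t)$, and $E'$ its quadratic twist.

\begin{hypothesis}\label{hyp}
The groups $E(\F_p)$ and $E'(\F_p)$ have orders $4N$ and $4N'$, in some order, where $N,N'\geq 5$ are primes such that
\begin{enumerate}
\item $2$ and $-1$ generate $(\Z/N)^\times$, and also $(\Z/N')^\times$;
\item $d=(N-1)/2$ and $d'=(N'-1)/2$ are coprime;
\item $N'\equiv 3\bmod 4$ and $|N-N'|>2$.
\end{enumerate}
\end{hypothesis}

Note that $p+1=2(N+N')$, so that $p\equiv 3\bmod 4$ and $n=d+d'+1$.

\begin{thm}\label{thm:criterion}
Suppose $(p,t)$ satisfies Hypothesis~\ref{hyp}. Then $\LL_t^1$ has $n-1$ elements, the other three classes have $n$ elements, and each class consists of at most two Galois orbits. Moreover:
\begin{enumerate}
\item if $N\equiv 5\bmod 8$, then for at least one $\eps\neq 1$ the class $\LL_t^\eps$ is a single orbit with Galois group $S_n$;
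\item if $N\equiv 3\bmod 4$, then for every $\eps\neq1$ the class $\LL_t^\eps$ is a single orbit with Galois group $A_n$ or $S_n$.
\end{enumerate}
\end{thm}

For example, $(p,N,N')=(103,29,23)$ falls under the first case and gives a trace field with Galois group $S_{26}$, while $(83,19,23)$ falls under the second.

\begin{rmk}
We do not prove Kontsevich's observation for typical $t$: Hypothesis~\ref{hyp} is a sparse condition. We also leave open whether the class $\LL_t^1$ is one orbit or two, and whether $A_n$ ever occurs.
\end{rmk}

We now sketch the proof of Theorem~\ref{thm:criterion}. The local systems in $\LL_t$ correspond, up to twist, to representations of the fundamental group of $E-\{0\}$ in which a loop around the puncture has trace $-2$. These are points of the Markoff cubic. If the trace were $+2$, we would be on the Cayley cubic, whose points are sums of characters. The two cubics agree modulo $4$, and we use this to lift the characters of $E(\F_p)$ and $E'(\F_p)$ to elements of $\LL_t$. The lifts account for all but three elements of $\LL_t$, and show that a Frobenius element at $2$ acts on $\LL_t^\eps$, for $\eps\neq1$, with cycle type $(d,d',1)$.

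The main point is to prove that the three cycles lie in one Galois orbit. For this we construct, in each trace field $K$, a totally positive element $\beta$ with even valuation at every odd prime. Its norm to $\Q$ is then a square or twice a square. On the other hand, the congruence modulo $4$ is precise enough to control the local norms of $\beta$ at the primes above $2$, and the contribution of a long cycle is incompatible with that cycle being an orbit on its own. Transitivity and the cycle type then determine the Galois group.

To deduce Theorem~\ref{thm:main}, we must write $(p+1)/2$ as a sum of two primes which differ by at most $\sqrt p$ and satisfy a primitive root condition. We do this for almost all $p$ in the relevant classes, using the short interval estimates of Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite{mrstt}.

\begin{notation*}
We write $k=\overline{\F}_p$, $X=X_t$, and $D=\{0,1,t,\infty\}$. Frobenius elements are arithmetic. We fix an embedding $\overline{\Q}\subset\overline{\Q}_2$, and write $\mm$ for the maximal ideal of $\overline{\Z}_2$. Hypothesis~\ref{hyp} is in force in Sections~\ref{section:elliptic}--\ref{section:lifting}.
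\end{notation*}

\section{Maeda's conjecture}
\subsection{Previous works}
The conjecture in \cite{hidamaeda} asserts that the normalized cuspidal eigenforms of level one and a given weight form one Galois orbit, with full symmetric Galois group. It has been checked by computer in many weights \cite{ghitza}. For versions with level, in which local types and Atkin--Lehner signs are fixed, see \cite{dpt,martin}. The known general lower bounds for degrees of Hecke fields are far smaller than these conjectures predict \cite{serre,bpr}.

Several of our ingredients have precedents. Billerey and Menares \cite{bm} and Lipnowski and Schaeffer \cite{ls} bound Hecke fields from below by using Eisenstein and dihedral congruences to force large residue fields; our long cycles arise from the same principle. For the local monodromy belonging to the Cayley cubic itself, Lam and Litt \cite{lamlitt} describe the motivic local systems on a four punctured line by torsion points of $E$. The relation between the cubic surfaces for the punctured torus and the four punctured sphere is classical: see \cite{cantatloray,goldman}. Our reciprocity law was suggested by the Brauer--Manin obstruction on Markoff surfaces \cite{cwx,lm}.

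\subsection{The four punctured line}
We fix our normalizations and collect what we need from the Langlands correspondence.

\begin{defn}\label{defn:L}
Consider geometrically irreducible continuous representations $V:\pi_1(X)\to\GL_2(\overline{\Q}_2)$ with cyclotomic determinant and non-trivial unipotent inertia at each $s\in D$. A Frobenius element at $s$ has eigenvalues $w_s$ and $pw_s$, for a sign $w_s$. We let $\LL_t$ be the set of isomorphism classes of such $V$ with $w_\infty=1$.
\end{defn}

The last condition only removes the freedom to twist by the constant quadratic character.

\begin{thm}[{\cite{drinfeld,deligne,gr,df}}]\label{thm:drinfeld}\hfill
\begin{enumerate}
\item $\LL_t$ is in bijection with the cuspidal automorphic representations of $\PGL_2$ over $\F_p(z)$ which are unramified on $X$, Steinberg at $\infty$, and unramified twists of Steinberg at $0,1,t$. The twisting character at $s$ sends a uniformizer to $w_s$.
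\item The trace field $K$ of $V\in\LL_t$ is a totally real number field. The group $\Gal(\overline{\Q}/\Q)$ acts on $\LL_t$ through its action on Frobenius traces, and preserves the signs $w_s$.
\item There is an abelian scheme $A/X$ of dimension $[K:\Q]$, with totally toric reduction along $D$ and an action of $K$ up to isogeny, whose Tate modules $V_\lambda:\pi_1(X)\to\GL_2(K_\lambda)$, for $\lambda\nmid p$, have the same Frobenius traces as $V$. They satisfy the conditions of Definition~\ref{defn:L}, with the same signs.
\item $\LL_t$ has exactly $p$ elements.
\end{enumerate}
\end{thm}

For the last statement see \cite[\S 7]{df}. We will often use that an irreducible subgroup of $\SL_2(\overline{\Q}_\ell)$ containing a non-trivial unipotent element is Zariski dense.

\section{The punctured elliptic curve}\label{section:elliptic}
\subsection{Fundamental groups}\label{subsection:groups}
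Let $G\subset\mathrm{Aut}(X)$ be the Klein four-group induced by the translations of $E$ by $E[2]$. It permutes $D$ simply transitively. Let $\Omega$ be the maximal extension of $\F_p(X)$ which is \'etale over $X$ and tame along $D$, and put
\[
\pi_1=\Gal(\Omega/\F_p(X)),\qquad \Delta=\Gal(\Omega/k(X)),\qquad \Gamma=\Gal(\Omega/k(X/G)).
\]
All of our local systems factor through $\pi_1$.

The quotient map $\PP^1\to\PP^1/G$ is the self-map of $E/{\pm1}$ induced by multiplication by $2$. Thus $\Gamma$ is the tame fundamental group of an orbifold line with three points of order two and one puncture. By Grothendieck's specialization theorem there is a homomorphism with dense image
\[
\Gamma_0=\langle r_1,r_2,r_3\mid r_i^2=1\rangle\longrightarrow\Gamma,
\]
which is an isomorphism on prime-to-$p$ completions. The $r_i$ map to the three non-trivial elements of $G$, and we may arrange that $u=r_1r_2r_3$ generates an inertia group at $\infty$. The kernel $\Delta_0$ of $\Gamma_0\to G$ is the fundamental group of a four punctured sphere, and is generated by the conjugates of $u$.

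Let $\Pi\subset\Gamma$ be the kernel of the character $r_i\mapsto-1$. It is the tame fundamental group of $E_k-\{0\}$. It is topologically generated by
\[
a=r_1r_2,\qquad b=r_3r_2,\qquad\text{with}\quad [a,b]=aba^{-1}b^{-1}=u^2,
\]
and its prime-to-$p$ quotient is free on $a,b$. We write $T_2=\Z_2a\oplus\Z_2b$ for its maximal abelian pro-$2$ quotient, so that $T_2/2T_2=G$.

Let $F\in\pi_1$ be a Frobenius element normalizing our inertia group, and write $\gamma^F=F\gamma F^{-1}$. Then $u^F=u^p$, and $F$ acts trivially on $G$. The group generated by $\Pi$ and $F$ is the tame fundamental group of $E-\{0\}$ or of $E'-\{0\}$. Hence, on Tate modules, $\det(F-1)$ and $\det(-F-1)$ are $4N$ and $4N'$ in some order. It follows that
\[
M_\sigma=(\sigma F-1)/2,\qquad\sigma=\pm1,
\]
are automorphisms of $T_2$. Since $M_1+M_{-1}=-1$, we obtain:
\begin{equation}\label{eqn:M}
M_\sigma\text{ fixes no non-trivial element of }G.
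\end{equation}

\subsection{A central extension}
Let $Q_8=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$, and map it onto $G$ by sending $\mathbf i,\mathbf j,\mathbf k$ to the images of $r_1,r_2,r_3$. Define $\theta:\Pi\to Q_8$ by $\theta(a)=\mathbf k$ and $\theta(b)=\mathbf i$. It lifts the map $\Pi\to G$.

\begin{lem}\label{lem:theta}
We have $\theta(\gamma^F)=\theta(\gamma)$ for all $\gamma\in\Pi$.
\end{lem}
\begin{proof}
The map $\theta$ factors through the $2$-group
\[
\langle A,B\mid A^8=B^4=1,\ BAB^{-1}=A^{-1}\rangle,
\]
with $a\mapsto A$ and $b\mapsto B$. Since $F$ is trivial on $G$, the images of $a^F$ and $b^F$ have the form $A^sB^{2e}$ and $A^{2j}B^{2j'+1}$. Their commutator is $A^{2s}$. It is also the image $A^{2p}$ of $[a,b]^p$, so $s\equiv p\equiv3\bmod4$. Next, $e$ is congruent modulo $2$ to the $b$-coordinate of $M_1a$, so it is odd by \eqref{eqn:M}. Therefore $\theta(a^F)=\theta(a)^3\cdot(-1)=\theta(a)$. The same argument applies with $a$ and $b$ exchanged.
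\end{proof}

Let $\tG=\Gamma\times_GQ_8$, with $F$ acting through the first factor, and write $-1$ for the central element $(1,-1)$. We regard $\Delta$ as a subgroup of $\tG$ by $\gamma\mapsto(\gamma,1)$, and $\Pi$ as a subgroup by $\gamma\mapsto(\gamma,\theta(\gamma))$. Both embeddings commute with $F$, the second by Lemma~\ref{lem:theta}. The elements
\[
\tilde r_1=(r_1,\mathbf i),\qquad\tilde r_2=(r_2,\mathbf j),\qquad\tilde r_3=(r_3,-\mathbf k)
\]
have square $-1$, and in $\tG$ we have
\[
a=\tilde r_1\tilde r_2,\qquad b=\tilde r_3\tilde r_2,\qquad u=\tilde r_1\tilde r_2\tilde r_3=ab\tilde r_2^{-1},\qquad[a,b]=-u^2.
\]
Moreover $\tG=\Pi\rtimes\langle\tilde r_2\rangle$, with $\tilde r_2$ inverting $a$ and $b$.

\begin{prop}\label{prop:extend}
Let $V:\pi_1\to\GL_2(\overline{\Q}_\ell)$, with $\ell\ne p$, satisfy the conditions of Definition~\ref{defn:L}.
\begin{enumerate}
\item $V|_\Delta$ extends to a representation $\tV:\tG\to\SL_2(\overline{\Q}_\ell)$ with $\tV(-1)=-1$.
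\item For any such $\tV$ there is a unique character $\eps$ of $G$ such that
\begin{equation}\label{eqn:frob}
\tV(\gamma^F)=\eps(\gamma)\,V(F)\tV(\gamma)V(F)^{-1}\qquad(\gamma\in\tG).
\end{equation}
It is given by $\eps(\iota)=w_{\iota(\infty)}$. Furthermore
\begin{equation}\label{eqn:conj}
V(r_igr_i^{-1})=\eps(r_i)^{\deg g}\,\tV(\tilde r_i)V(g)\tV(\tilde r_i)^{-1}\qquad(g\in\pi_1).
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
An irreducible $\SL_2$-representation of $\Delta_0$ is determined by its traces on the four peripheral loops and on three essential simple closed curves \cite{goldman}. The group $G$ permutes the former, and preserves each of the latter up to isotopy and orientation \cite[\S2.2]{fm}. As the four peripheral traces of $V$ are equal, there are $R_i\in\SL_2$ with $V(r_i\gamma r_i^{-1})=R_iV(\gamma)R_i^{-1}$ for $\gamma\in\Delta$.

By Schur's lemma, $r_i\mapsto R_i$ is a projective representation of $\Gamma_0$ extending that of $\Delta_0$. Its image is Zariski dense, so is not generated by two involutions. Hence $R_i\neq\pm1$, and so $R_i^2=-1$. Choose the signs so that $R_1R_2R_3=V(u)$. Then $\tilde r_i\mapsto R_i$ defines a representation of $\Gamma_0\times_GQ_8$ which agrees with $V$ on $\Delta_0$ up to a sign character. This character is trivial, because both representations are unipotent on the conjugates of $u$. The representation therefore extends to $\tG$, which proves (1).

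The representations $\gamma\mapsto\tV(\gamma^F)$ and $V(F)\tV V(F)^{-1}$ agree on $\pm\Delta$, where they are irreducible. So they differ by a unique character $\eps$ of $G$. Writing $r_iFr_i^{-1}=\tilde r_i(\tilde r_i^{\,F})^{-1}\cdot F$, with the first factor in $\Delta$, we deduce \eqref{eqn:conj} for $g=F$. It also holds for $g\in\Delta$, and hence for all $g$. Finally, $r_iFr_i^{-1}$ is a Frobenius element at $r_i(\infty)$, and taking traces gives $\eps(r_i)=w_{r_i(\infty)}$.
\end{proof}

From now on we index the Atkin--Lehner classes $\LL_t^\eps$ by the characters $\eps$ of $G$.

\subsection{Sizes of the classes}
Neither $E$ nor $E'$ has a rational point of order $4$. On a curve $y^2=\prod(z-ce_i)$, the point $(ce_1,0)$ is divisible by $2$ exactly when $c(e_1-e_2)$ and $c(e_1-e_3)$ are both squares. We conclude that
\begin{equation}\label{eqn:nonsquares}
t,\quad 1-t,\quad t(t-1)\quad\text{are non-squares in }\F_p.
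\end{equation}

\begin{prop}\label{prop:count}
We have $|\LL_t^1|=d+d'$, and $|\LL_t^\eps|=d+d'+1$ for $\eps\ne1$.
\end{prop}
\begin{proof}
Let $\mathcal B$ be the quaternion algebra over $\F_p(z)$ ramified exactly at $D$, and $\widehat{\mathcal O}$ a maximal order of $\mathcal B_{\mathbb A}$. Consider the functions on the finite set
\[
Z=\mathcal B^\times\backslash\mathcal B_{\mathbb A}^\times/\mathbb A^\times\widehat{\mathcal O}^\times.
\]
By the Jacquet--Langlands correspondence \cite{jl,br}, this space is a direct sum of lines: one for each $V\in\LL_t$, one for its constant quadratic twist, and one for each of the characters $1$ and $(-1)^{\deg\circ\mathrm{nrd}}$. Let $s\in\{0,1,t\}$. Right translation by the product of uniformizers of $\mathcal B_s$ and $\mathcal B_\infty$ permutes $Z$, and has trace $2+2\sum_{V}w_s(V)$.

Suppose this permutation has a fixed point. We obtain $\alpha\in\mathcal B^\times$ which, up to local scalars and conjugation, is a uniformizer at $s$ and $\infty$ and a unit elsewhere. The function $\mathrm{trd}(\alpha)^2/\mathrm{nrd}(\alpha)$ has no poles and vanishes at $\infty$, so $\mathrm{trd}(\alpha)=0$. Thus $\alpha^2$ is $c(z-s)$ times a square, with $c\in\F_p^\times$. The field generated by $\alpha$ cannot split at the other two points $s',s''$ of $D$, so $c(s'-s)$ and $c(s''-s)$ are both non-squares. This contradicts \eqref{eqn:nonsquares}.

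Hence $\sum_Vw_s(V)=-1$, and $4|\LL_t^\eps|=p-\sum_{\iota\ne1}\eps(\iota)$, as required.
\end{proof}

\section{A reciprocity law}\label{section:reciprocity}
Let $V\in\LL_t^\eps$ have trace field $K$, and let $\lambda\nmid p$ be a prime of $K$. Choose an extension $\tV_\lambda$ as in Proposition~\ref{prop:extend}. For $\gamma\in\tG$, the matrix $\tV_\lambda(\gamma)$ intertwines two absolutely irreducible representations of $\Delta$ which are defined over $K_\lambda$. It is therefore a scalar multiple of some $B_\gamma\in\GL_2(K_\lambda)$.

\begin{defn}\label{defn:delta}
The map $\gamma\mapsto\det B_\gamma$ induces a homomorphism
\[
\delta_\lambda:G\longrightarrow K_\lambda^\times/K_\lambda^{\times2}.
\]
If $\eps\neq1$ and $\lambda\mid2$, let $\iota$ be the generator of $\ker\eps$, and define $c(\lambda)$ to be the class of $\Nm_{K_\lambda/\Q_2}\delta_\lambda(\iota)$ in
\[
\Q_2^\times/2^{\Z}\Q_2^{\times2}=(\Z/8)^\times.
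\]
\end{defn}

Note that $(\tr\tV_\lambda(\gamma))^2=(\tr B_\gamma)^2/\det B_\gamma$ lies in $K_\lambda$, and represents $\delta_\lambda(\gamma)$ when it is non-zero.

\begin{prop}\label{prop:reciprocity}
If $\eps\ne1$, then $\prod_{\lambda\mid2}c(\lambda)=1$.
\end{prop}

We prove this in two steps. The first shows that the classes $\delta_\lambda(\iota)$ come from one element of $K$.

\begin{lem}\label{lem:global}
Let $\iota\neq1$ satisfy $\eps(\iota)=1$. There is a totally positive $\beta\in\mathcal O_K$, prime to $p$, which represents $\delta_\lambda(\iota)$ for every $\lambda\nmid p$.
\end{lem}
\begin{proof}
Let $r$ be the $r_i$ lying over $\iota$. The abelian scheme $A$ of Theorem~\ref{thm:drinfeld} has toric reduction at $\infty$. So its generic fiber is ordinary, and only finitely many of its fibers are not.

The subgroup of $\Gal(\Omega/\F_p(X/G))$ generated by $\Delta$ and $rF^m$ is the tame fundamental group of the twist of $X_{\F_{p^m}}$ by $\iota$. This twist has at least $p^m-3$ rational points. For $m$ large, one of them gives a point $y\in X(\F_{p^{2m}})$ with $A_y$ ordinary. Its Frobenius element on the twist has the form $rg$, with $g\in\pi_1$ of degree $m$, and $(rg)^2$ is a Frobenius element of $y$ over $\F_{p^{2m}}$. Let $a_y\in\mathcal O_K$ be the trace of the latter, and put
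\[
\beta=2p^m-a_y.
\]
As $A_y$ is ordinary, $a_y$ is prime to $p$. Hence so is $\beta$, and in particular $\beta\neq0$. By the Weil bound, $\beta$ is totally positive.

Put $R=\tV_\lambda(\tilde r)$. By \eqref{eqn:conj} and the relation $R^2=-1$,
\[
V_\lambda((rg)^2)=RV_\lambda(g)R^{-1}V_\lambda(g)=-(RV_\lambda(g))^2.
\]
Since $RV_\lambda(g)$ has determinant $p^m$, taking traces gives
\[
\beta=\big(\tr RV_\lambda(g)\big)^2=\big(\tr B_{\tilde r}V_\lambda(g)\big)^2/\det B_{\tilde r}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:even}
Let $\eps\neq1$, let $\iota$ generate $\ker\eps$, and let $\lambda\nmid2p$. Then $\delta_\lambda(\iota)$ has even valuation.
\end{lem}
\begin{proof}
Suppose not. Then $\delta_\lambda$ has odd valuation on exactly two elements $\iota,\iota'$ of $G$, and $\eps(\iota')=-1$.

By \eqref{eqn:conj}, the subgroup of $\PGL_2(K_\lambda)$ generated by $V_\lambda(\pi_1)$ and the $B_\gamma$ contains the image of $\pi_1$ with finite index. It is thus compact, and fixes a point of the Bruhat--Tits tree. An element whose determinant has odd valuation changes the types of vertices, so the fixed point is the midpoint of an edge. The group $V_\lambda(\pi_1)$ has unit determinants, so it preserves each member of the corresponding chain of lattices $L_0\supset L_1\supset\lambda L_0$. Let $\alpha_0,\alpha_1$ be the characters of $\pi_1$ on $L_0/L_1$ and $L_1/\lambda L_0$. They are trivial on $\Delta$, which is topologically generated by elements acting unipotently.

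Let $r=r_i$ lie over $\iota$ or $\iota'$. Then $B_{\tilde r}$ shifts the chain by an odd number of steps, and so exchanges its two graded pieces. Since $rFr^{-1}\in\Delta F$, equation \eqref{eqn:conj} gives
\[
\alpha_0(F)=\eps(r)\,\alpha_1(F).
\]
This holds with both $\eps(r)=1$ and $\eps(r)=-1$, which is impossible in odd residue characteristic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reciprocity}]
By the two lemmas, $\Nm_{K/\Q}\beta$ is positive and has even valuation at every odd prime. It is therefore a square or twice a square. It is also the product of the local norms of $\beta$ at the primes above $2$.
\end{proof}

\section{Lifting from the Cayley cubic}\label{section:lifting}
Choose the sign $\sigma$ with $\det(\sigma F-1)=4N$, and write $M=M_\sigma$. Since $N\ne p$, there is a non-trivial character $\chi_0:\Pi\to\mu_N\subset\overline{\Z}_2^\times$ with $\chi_0(\gamma^F)=\chi_0(\gamma)^\sigma$. We view characters of $G$ and of $T_2$ as characters of $\Pi$. The next proposition applies equally with $N'$ in place of $N$.

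\begin{prop}\label{prop:lift}
There is an additive map $e:G\to\overline{\F}_2$ with the following property. For every character $\eps$ of $G$ there are $V\in\LL_t^\eps$, an extension $\tV$, and characters $\nu,\xi:T_2\to1+\mm$ such that, with $\chi=\chi_0\nu\xi$,
\begin{enumerate}
\item $\tr\tV(\gamma)\equiv\chi(\gamma)+\chi(\gamma)^{-1}\bmod4$ for all $\gamma\in\Pi$;
\item $\nu^2=\eps\circ M^{-1}$;
\item $\xi(\gamma)^2\equiv1+4e(\gamma)\bmod4\mm$ for all $\gamma\in\Pi$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{A family of representations.} Let $(f,g)$ be one of the pairs $(a,b)$, $(ab,b)$, $(a,ba)$, chosen so that $x_0=\chi_0(f)$ and $y_0=\chi_0(g)$ are both different from $1$. In each case $[f,g]=[a,b]$. Let $\mathcal O=\Z_2[\mu_N]$ and $S=\mathcal O[[x-x_0,y-y_0,h]]$, and consider
\[
f\mapsto\begin{pmatrix}x&1\\0&x^{-1}\end{pmatrix},\qquad g\mapsto\begin{pmatrix}y&0\\h&y^{-1}\end{pmatrix}.
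\]
Modulo the maximal ideal these matrices generate a group of order $2^jN$, and the kernel of reduction is a pro-$2$ group. So they define a continuous representation $\Pi\to\SL_2(S)$. Let $\Theta$ be its trace. We have
\[
\kappa:=\Theta([f,g])=2+h\big(h+(x-x^{-1})(y-y^{-1})\big).
\]
The factor multiplying $h$ is a unit, so $S=\mathcal O[[x-x_0,y-y_0,\kappa-2]]$. Moreover
\begin{equation}\label{eqn:cayley}
\Theta\equiv\chi+\chi^{-1}\bmod(\kappa-2),
\end{equation}
where $\chi$ is the character with $\chi(f)=x$ and $\chi(g)=y$. The locus $\kappa=2$ is a piece of the Cayley cubic, and the locus $\kappa=-2$ is a piece of the Markoff cubic.

\emph{A twisted fixed point of Frobenius.} By Hensel's lemma there are unique $x',y'\in S$, congruent to $x_0,y_0$ modulo the maximal ideal, with
\[
x'+x'^{-1}=\Theta(f^F),\qquad y'+y'^{-1}=\Theta(g^F).
\]
By \eqref{eqn:cayley} they are congruent to $\chi(f^F)^\sigma$ and $\chi(g^F)^\sigma$ modulo $\kappa-2$. Now set $\kappa=-2$. Then
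\[
x'=\chi(f^F)^\sigma(1+4H_f),\qquad y'=\chi(g^F)^\sigma(1+4H_g),
\]
with $H_f,H_g\in\mathcal O[[x-x_0,y-y_0]]$. We will solve the equations
\begin{equation}\label{eqn:fixed}
x'=\eps(f)x,\qquad y'=\eps(g)y.
\end{equation}
We look for a solution $\chi=\chi_0\nu\xi$, where $\nu$ and $\xi$ are defined on the basis $Mf,Mg$ of $T_2$ by
\[
\nu(M\gamma)=\sqrt{\eps(\gamma)},\qquad\xi(M\gamma)=1+2s_\gamma\qquad(\gamma=f,g).
\]
Here we fix any choice of square roots, and $s_f,s_g$ are integral unknowns. As $\sigma F-1=2M$, the equations \eqref{eqn:fixed} become $(1+2s_\gamma)^2(1+4H_\gamma)=1$, that is,
\[
s_\gamma^2+s_\gamma+\frac{H_\gamma}{1+4H_\gamma}=0\qquad(\gamma=f,g).
\]
As functions of $(s_f,s_g)$, the quantities $x$ and $y$ are restricted power series over $\mathcal O[\sqrt{-1}]$, congruent to $x_0$ and $y_0$ modulo the maximal ideal of that ring. So $H_\gamma$ is also a restricted power series, and it reduces to a constant $\overline H_\gamma$ which does not depend on $\eps$. The reduced system $s_\gamma^2+s_\gamma+\overline H_\gamma=0$ is \'etale. Hensel's lemma therefore gives a solution over a finite extension of $\mathcal O[\sqrt{-1}]$. Properties (2) and (3) hold, with $e$ defined by $e(M\gamma)=\overline H_\gamma$ for $\gamma=f,g$.

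Let $\rho:\Pi\to\SL_2(\overline{\Q}_2)$ be the resulting representation. Its trace satisfies the congruence in (1), by \eqref{eqn:cayley}. It is irreducible because $\kappa\ne2$. The representations $\gamma\mapsto\rho(\gamma^F)$ and $\eps\otimes\rho$ have the same traces on $f$ and $g$, by \eqref{eqn:fixed}. Both have trace $-2$ on $[f,g]$, since $[f,g]^F=[f,g]^p$. By the Fricke identity, their traces on $fg$ are roots of the same quadratic polynomial. These traces are congruent modulo $\mm$, whereas the two roots differ by $(x_0-x_0^{-1})(y_0-y_0^{-1})\neq0$ modulo $\mm$. So the traces on $fg$ agree, and there is a matrix $\Phi$ with
\[
\rho(\gamma^F)=\eps(\gamma)\,\Phi\rho(\gamma)\Phi^{-1}\qquad(\gamma\in\Pi).
\]

\emph{Passage to $X$.} We have $\rho([f,g])\neq-1$, as otherwise $\rho(f)$ would have trace zero, while its trace is a unit. So $-\rho([a,b])$ is a non-trivial unipotent element, and $\rho$ has Zariski dense image. The matrix
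\[
R=\pm\tfrac12\big(\rho(ab)-\rho(ba)\big)
\]
has determinant $(2-\kappa)/4=1$, and $R$, $R\rho(a)$, $R\rho(b)$ have trace zero. Thus $R^2=-1$, and conjugation by $R$ inverts $\rho(a)$ and $\rho(b)$. We may therefore extend $\rho$ to a representation $\tV$ of $\tG=\Pi\rtimes\langle\tilde r_2\rangle$ by $\tilde r_2\mapsto R$. Since $\tV(u)^2=-\rho([a,b])$, we can choose the sign of $R$ so that $\tV(u)$ is unipotent.

The representations $\gamma\mapsto\tV(\gamma^F)$ and $\eps\otimes\Phi\tV\Phi^{-1}$ agree on $\Pi$, by Lemma~\ref{lem:theta}. They therefore differ by a character of $\tG/\Pi$. This quotient is generated by $u$, on which both are unipotent, so they are equal. In particular $\Phi$ conjugates $\tV(u)$ to its $p$-th power, and we may scale $\Phi$ to have eigenvalues $1$ and $p$. These are $2$-adic units, so $V|_\Delta=\tV|_\Delta$ and $V(F)=\Phi$ define a continuous representation of $\pi_1$. It lies in $\LL_t$, and its class is $\eps$ by \eqref{eqn:frob}.
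\end{proof}

Let $\TT^\eps$ be the \'etale $\Q$-algebra corresponding to the Galois set $\LL_t^\eps$. It is the product of the trace fields, one for each orbit.

\begin{prop}\label{prop:twoadic}
Write $\Q_{2^j}$ for the unramified extension of $\Q_2$ of degree $j$. Then
\[
\TT^1\otimes\Q_2\simeq\Q_{2^d}\times\Q_{2^{d'}},\qquad\TT^\eps\otimes\Q_2\simeq\Q_{2^d}\times\Q_{2^{d'}}\times\Q_2\quad(\eps\neq1).
\]
Moreover, there are homomorphisms $\tau,\tau':G\to\Z/2$ with the following property. Let $\eps\neq1$, let $\iota$ generate $\ker\eps$, and let $\lambda,\lambda'$ be the primes of $\TT^\eps$ above $2$ of degrees $d,d'$. Then in $(\Z/8)^\times$
\[
c(\lambda)=5^{\tau(\iota)}N,\qquad c(\lambda')=5^{\tau'(\iota)}N'.
\]
\end{prop}
\begin{proof}
The local system $V$ of Proposition~\ref{prop:lift} determines a factor $K_\lambda\subset\overline{\Q}_2$ of $\TT^\eps\otimes\Q_2$. Take $\gamma\in\Pi$ with $\chi_0(\gamma)\neq1$, and put $\zeta=\chi_0(\gamma)^2$. The element $(\tr\tV(\gamma))^2\in K_\lambda$ is congruent to $\zeta+\zeta^{-1}$ modulo $\mm$. This residue has degree $d$ over $\F_2$, by Hypothesis~\ref{hyp}(1). So $d$ divides the residue degree of $\lambda$. In the same way we find $\lambda'$ with residue degree divisible by $d'$.

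The integers $d,d'\ge2$ are coprime and differ by at least $2$, so their least common multiple $dd'$ exceeds $d+d'+1$. Proposition~\ref{prop:count} now shows that $\lambda\neq\lambda'$, and then that the two local degrees are exactly $d$ and $d'$. This proves the first assertion, and shows that $K_\lambda=\Q_2(\zeta+\zeta^{-1})$.

Let $\eps\neq1$. Since $N$ is odd, we may take $\gamma$ as above to lie over $\iota$. By \eqref{eqn:M} we have $M^{-1}\iota\notin\ker\eps$, so $\nu(\gamma)^2=-1$. Squaring the congruence of Proposition~\ref{prop:lift}(1) gives
\[
(\tr\tV(\gamma))^2\equiv2-\zeta\,\xi(\gamma)^2-\zeta^{-1}\xi(\gamma)^{-2}\bmod8.
\]
The units $\zeta-\zeta^{-1}$ and $2-\zeta-\zeta^{-1}$ are congruent modulo $2$, so we can write
\[
(\tr\tV(\gamma))^2=(2-\zeta-\zeta^{-1})(1+4\tilde e),
\]
where $\tilde e$ is integral and reduces to $e(\iota)$. This equation shows that $\tilde e\in K_\lambda$, so $e(\iota)\in\F_{2^d}$. Every $\iota\neq1$ arises from some $\eps$, and $e$ is independent of $\eps$. Hence $\tau=\mathrm{Tr}_{\F_{2^d}/\F_2}\circ e$ is a well defined homomorphism.

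The displayed element represents $\delta_\lambda(\iota)$. The norm of its first factor is $N$, because $2$ is inert in $\Q(\zeta+\zeta^{-1})$. The norm of the second is $1+4\tau(\iota)$ modulo $8$. The argument for $\lambda'$ is the same.
\end{proof}

\section{Pairs of primes}
In this section we show that Hypothesis~\ref{hyp} can be met. The letter $\ell$ denotes a prime, and $\phi$ is Euler's function.

\begin{prop}\label{prop:primes}
For all primes $p\equiv7\bmod12$ outside a set of primes of density zero, there are primes $N,N'\geq5$ satisfying conditions (1)--(3) of Hypothesis~\ref{hyp}, with
\[
p+1=2(N+N'),\qquad|N-N'|\le\sqrt p.
\]
We may take $N\equiv5\bmod8$ if $p\equiv7\bmod8$, and $N\equiv3\bmod8$ if $p\equiv3\bmod8$.
\end{prop}

Besides the upper bound sieve and the fundamental lemma \cite[Chapter 2]{hr}, we use two results. Let $x$ be large, and put $H=x^{2/5}$ and $L=\log x$. Let $P$ be the product of the primes below $\exp(L^{1/10})$, and put $\Lambda^\sharp(j)=\frac{P}{\phi(P)}1_{(j,P)=1}$.

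\begin{thm}[{\cite[Theorem 1.1(ii)]{mrstt}}]\label{thm:mrstt}
For all $y\in[x,2x]$ outside a set of measure $O(xL^{-10})$, we have
\[
\Big|\sum_{j\in I}(\Lambda(j)-\Lambda^\sharp(j))e^{2\pi i\alpha j}\Big|\le HL^{-10}
\]
for every real $\alpha$ and every arithmetic progression $I\subset(y,y+H]$.
\end{thm}

\begin{thm}[{\cite{hooley}}]\label{thm:hooley}
Suppose that the non-trivial zeros of the Dedekind zeta functions of the fields $\Q(\mu_\ell,2^{1/\ell})$ all have real part $1/2$. Then the upper density of the primes $N$ for which the index of $\langle2\rangle$ in $(\Z/N)^\times$ has a prime factor greater than $w$ tends to zero as $w\to\infty$.
\end{thm}

This is the tail estimate in Hooley's proof of Artin's conjecture. Its hypothesis is supplied by \cite{erh}; see Remark~\ref{rmk:erh}.

\begin{proof}[Proof of Proposition~\ref{prop:primes}]
Fix $w\ge3$ and let $W=8\prod_{3\le\ell\le w}\ell$. Throughout, $x$ is large in terms of $w$, and implied constants are independent of $w$. For a prime $p$ write $m=(p+1)/2$.

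Fix a reduced class of $p$ modulo $2W$ with $p\equiv7\bmod12$. This fixes $m$ modulo $W$. Choose classes $b,b'$ modulo $W$ with $b+b'\equiv m$, such that $b\equiv5$ or $3\bmod8$ as in the statement, and $b,b'\not\equiv0,1\bmod\ell$ for all odd $\ell\le w$. For $\ell\geq5$ this excludes at most four values of $b$. For $\ell=3$ we have $m\equiv1$, and we take $b\equiv b'\equiv2$. In either case $b'\equiv3\bmod4$.

Let $\mathcal P$ be the set of primes in our class with $m\in[3x,4x]$, so that $|\mathcal P|\asymp x/(\phi(W)L)$. Let $\mathcal R(m)$ be the set of pairs of primes $(N,N')\equiv(b,b')\bmod W$ with $N+N'=m$ and $|N-N'|\le H$. Put
\[
B=\frac{HW}{\phi(W)^2L^2}.
\]

\emph{Step 1: $|\mathcal R(m)|\gg B$ for all but $o(|\mathcal P|)$ primes of $\mathcal P$.} Let $y$ lie outside the exceptional set of Theorem~\ref{thm:mrstt}. Let $f,g$ be the restrictions of $\Lambda$ to the classes $b,b'$ in $(y,y+H]$, and define $f^\sharp,g^\sharp$ in the same way from $\Lambda^\sharp$. By Parseval's identity,
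\[
\sum_m|f*g(m)-f^\sharp*g^\sharp(m)|^2\ll(HL^{-10})^2\cdot HL^2.
\]
So the difference is at most $H/L$ for all but $O(HL^{-16})$ integers $m$. If $m\equiv b+b'\bmod W$ and $|m-2y-H|\le H/2$, the fundamental lemma gives
\[
f^\sharp*g^\sharp(m)\gg\Big(\frac P{\phi(P)}\Big)^2\frac HW\prod_{\ell\mid P,\ \ell>w}\Big(1-\frac2\ell\Big)\gg BL^2.
\]
The interval $(y,y+H]$ contains only $O(L)$ proper prime powers. Hence $|\mathcal R(m)|\gg B$ for all but $O(HL^{-16})$ of these $m$. Integrating over $y$, we find that the bound fails for $O(xL^{-10})$ integers $m\equiv b+b'\bmod W$ in $[3x,4x]$.

\emph{Step 2: primitive roots.} Call a prime $N$ \emph{bad} if the index of $\langle2\rangle$ in $(\Z/N)^\times$ has a prime factor $\ell>w$. Such an $N$ splits completely in $\Q(\mu_\ell,2^{1/\ell})$. This field has degree $\ell(\ell-1)$ and is linearly disjoint from $\Q(\mu_W)$. Apply Chebotarev's theorem to the $\ell$ below an arbitrarily large bound, and Theorem~\ref{thm:hooley} to the others. We find that the bad primes have upper relative density at most $\sum_{\ell>w}1/(\ell(\ell-1))\le1/w$ in each reduced class modulo $W$.

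Put $s(j)=\prod_{\ell\mid j,\ \ell>w}(1+2/\ell)$. For fixed $N\asymp x$, consider the $N'\equiv b'\bmod W$ with $|N-N'|\le H$ such that $N'$ and $2N'+2N-1$ are both prime. By the upper bound sieve there are $O(B\,s(2N-1))$ of them. We also have
\[
\sum_{\substack{N\le3x\text{ prime}\\N\equiv b\bmod W}}s(2N-1)^2\ll|\mathcal P|.
\]
To see this, expand $s^2$ as a sum over divisors, and use the Brun--Titchmarsh inequality for divisors up to $\sqrt x$ and the trivial bound for the rest. By Cauchy--Schwarz, the sets $\mathcal R(m)$ with $p\in\mathcal P$ contain in total $O(w^{-1/2}B|\mathcal P|)$ pairs with $N$ bad. The same holds for $N'$.

\emph{Step 3: coprimality.} If $\ell>w$ divides both $N-1$ and $N'-1$, then it divides $m-2$. For $\ell\le H^{1/2}$, the upper bound sieve shows that $O(B\,s(m)/\ell)$ pairs in $\mathcal R(m)$ have $N\equiv1\bmod\ell$. The $O(1)$ larger prime factors of $m-2$ contribute $O(H^{1/2})=o(B)$ pairs. Expanding as in Step 2, we have
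\[
\sum_{p\in\mathcal P}s(m)\sum_{\ell\mid m-2,\ \ell>w}\frac1\ell\ll\frac{|\mathcal P|}w.
\]
So in total $O(w^{-1}B|\mathcal P|)$ pairs have such a common factor.

\emph{Conclusion.} For all but $O(w^{-1/2}|\mathcal P|)$ primes of $\mathcal P$, there remain $\gg B$ pairs in $\mathcal R(m)$ after removing those of Steps 2 and 3. One of them has $|N-N'|>2$, and $|N-N'|\le H\le\sqrt p$.

For this pair, consider the index of $\langle2,-1\rangle$ in $(\Z/N)^\times$ or $(\Z/N')^\times$. It is odd, by the congruences modulo $8$. It has no odd prime factor $\ell\le w$, by the choice of $b$ and $b'$, and no prime factor $\ell>w$, by Step 2. So it is $1$. Likewise $\gcd(d,d')=1$, since $d'$ is odd and Step 3 excludes large common factors. Summing over classes and over ranges of $m$, the exceptional primes have upper density $O(w^{-1/2})$. Now let $w\to\infty$.
\end{proof}

\section{Proofs of main results}
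We first rule out rational trace fields. This amounts to a small part of Beauville's classification \cite{beauville}, which we check directly in characteristic $p$.

\begin{lem}\label{lem:norational}
Under Hypothesis~\ref{hyp}, no element of $\LL_t$ has trace field $\Q$.
\end{lem}
\begin{proof}
Otherwise there is an elliptic curve $A/X$ with multiplicative reduction along $D$. Each inertia generator acts on $A[2]-\{0\}$ trivially or by a transposition. If the geometric monodromy group is $S_3$, all four act by transpositions, and we obtain a Frobenius stable cyclic \'etale triple cover of $E_k$. Then Frobenius has an eigenvalue $\pm1$ on $E[3]$, so $3\mid NN'$, which is false. Hence $A$ has a point of order two over $k(z)$.

We may thus write $A$ as $y^2=x(x^2+fx+g/4)$, with $f,g$ binary forms over $k$ of degrees $2m,4m$. By semistability we may take them coprime. Put $h=f^2-g$, so that the zero set of $gh$ is $D$. If $f^2/g$ is a $p$-th power then so are $f$, $g$ and $h$, and we replace them by their $p$-th roots. So we may assume that $f^2/g$ is a separable map of degree $4m$. By Riemann--Hurwitz it has at least $4m+2$ points over $\{0,1,\infty\}$. It has at most $2m+4$, so $m=1$.

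The relation $f^2=g+h$ is symmetric in $g$ and $h$. Suppose one of these is a square, say $g=q^2$, so that $h=(f-q)(f+q)$. If $q=U^2$, then one factor of $h$ is a square $U'^2$, and the other is $U'^2\pm2U^2$. If $q=UU'$ has distinct zeros, both factors are squares, and they have the form $(\alpha U\pm\beta U')^2$. In both cases $D$ is harmonic. Then $j(E)=1728$, so $E$ is supersingular and $N=N'$, a contradiction.

If neither is a square, each has one triple and one simple zero. In a suitable coordinate $z$, after scaling, $g=cz^3$, $h=(z-1)^3(z-s)$, and $f=z^2+\alpha z+\beta$. Comparing coefficients gives
\[
\beta^2=s,\qquad2\alpha\beta=-1-3s,\qquad\alpha^2+2\beta=3+3s,
\]
whence $(\beta-1)^3(3\beta+1)=0$. As $s\neq1$, we get $s=1/9$. But by \eqref{eqn:nonsquares}, all six cross-ratios of $D$ are non-squares in $\F_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The sizes of the classes are given by Proposition~\ref{prop:count}. By Proposition~\ref{prop:twoadic}, $\TT^1$ is a product of at most two fields.

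Let $\eps\neq1$, and let $\lambda,\lambda',\lambda''$ be the three primes of $\TT^\eps$ above $2$, of degrees $d,d',1$. By Proposition~\ref{prop:reciprocity}, the product of $c$ over the primes belonging to any one field factor of $\TT^\eps$ is trivial. In particular $c(\lambda)c(\lambda')c(\lambda'')=1$. Since $c(\lambda')\equiv N'\equiv3\bmod4$, the prime $\lambda'$ is not alone in its factor, so there are at most two factors.

Suppose $N\equiv5\bmod8$. The homomorphism $\tau:G\to\Z/2$ vanishes on some $\iota\neq1$. Take $\eps$ with kernel $\langle\iota\rangle$. Then $c(\lambda)=5$ and $\{c(\lambda'),c(\lambda'')\}=\{3,7\}$. No non-empty proper subset of these three classes has trivial product, so $\TT^\eps$ is a field.

Suppose $N\equiv3\bmod4$, and take any $\eps\neq1$. Then $c(\lambda)\equiv c(\lambda')\equiv3$ and $c(\lambda'')\equiv1$ modulo $4$. So $\lambda$ and $\lambda'$ belong to the same factor. Any other factor would be $\Q$, which Lemma~\ref{lem:norational} excludes. Again $\TT^\eps$ is a field.

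In either case the Galois group $\mathcal G\subset S_n$ is transitive. The prime $2$ is unramified, and its Frobenius element $\varphi$ has cycle type $(d,d',1)$. We claim that $\mathcal G$ is primitive. A non-trivial block containing the fixed point of $\varphi$ is $\varphi$-stable, so it has size $1+d$ or $1+d'$. The two cases are treated alike, so suppose $1+d$ divides $n$. Then $N+1$ divides $N'-1$. Since $N'\neq N+2$, we get $N'-N-1\geq N+2$. But Hasse's bound $(N'-N)^2\le p=2(N+N')-1$ says that $(N'-N-1)^2\le4N$. This is a contradiction, and proves the claim.

As $d$ and $d'$ are coprime, a power of $\varphi$ is a single cycle of length $\min(d,d')$, and $1<\min(d,d')<n/2$. By Marggraf's theorem \cite[Theorem 13.5]{wielandt}, a primitive group containing such a cycle contains $A_n$. If $N\equiv5\bmod8$, then $d$ is even and $d'$ is odd. So $\varphi$ is an odd permutation, and $\mathcal G=S_n$.
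\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p,N,N'$ be as in Proposition~\ref{prop:primes}, and let $\varpi$ be a root of $T^2-2(N'-N)T+p$. It is an ordinary Weil number. The number $(\varpi-1)/2$ has trace $N'-N-1$ and norm $N$, so it is an algebraic integer.

By Deuring's theorem \cite[Theorems 4.1 and 4.2]{waterhouse}, there is an elliptic curve over $\F_p$ with Frobenius $\varpi$ whose endomorphism ring is the maximal order of $\Q(\varpi)$. It has $4N$ points, and its twist has $4N'$. Its $2$-torsion is rational, since $2$ divides $\varpi-1$. It is therefore a Legendre curve or the quadratic twist of one. The corresponding $t$ satisfies Hypothesis~\ref{hyp}, and we conclude by Theorem~\ref{thm:criterion}.
\end{proof}

\end{document}
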